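# Fourier Sparse Leverage Scores and the Limits of Oblivious Kernel Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that data oblivious kernel embeddings cannot in general match data adaptive ones. To spectrally approximate an $n\times n$ kernel matrix with $\lambda$-statistical dimension $s_\lambda$, the Nyström method needs $\tilde O(s_\lambda)$ kernel evaluations per point, while classical random Fourier features need $\tilde O(n/\lambda)$ features. Erdélyi, Musco and Musco, following earlier work, ask whether this gap is necessary. We give three results.

**1. A tight separation.** For general shift invariant kernels, every oblivious method needs $\tilde\Omega(n/\lambda)$ queries to the kernel and its spectral density. This holds even when $s_\lambda$, the dimension and the data radius are polylogarithmic, and the density is a strongly log-concave perturbation of the Gaussian. Classical random Fourier features are therefore optimal in the worst case, up to logarithmic factors.

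**2. A characterization.** Take the kernels whose spectral density is within a constant factor of any given density. Their oblivious cost is determined, up to polynomial losses in $s_\lambda$ and the accuracy, by a truncated total of the Fourier sparse leverage scores.

**3. Explicit hard kernels.** Every quantum-secure one-way permutation yields a closed form kernel, with an efficiently samplable spectral measure, that has no efficient oblivious embedding.

## 1 Introduction

Fast kernel methods replace the kernel matrix with the Gram matrix of a low-dimensional embedding. We consider shift invariant kernels
$$k(x)=\int_{\mathbb R^d}e^{i\langle\omega,x\rangle}p(\omega)\,d\omega,$$
where the *spectral density* $p$ is an even probability density. Points $x_1,\dots,x_n$ define the matrix $\mathbf K_{jl}=k(x_j-x_l)$, whose statistical dimension is $s_\lambda=\operatorname{tr}\mathbf K(\mathbf K+\lambda\mathbf I)^{-1}$. The goal is a map $\mathbf g$ for which $\mathbf G=[\mathbf g(x_1),\dots,\mathbf g(x_n)]$ satisfies
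$$(1-\epsilon)(\mathbf K+\lambda\mathbf I)\preceq\mathbf G^*\mathbf G+\lambda\mathbf I\preceq(1+\epsilon)(\mathbf K+\lambda\mathbf I).\tag{1}$$

An *adaptive* method chooses $\mathbf g$ after seeing the data. Leverage score Nyström sampling achieves (1) for every kernel with $\tilde O(s_\lambda/\epsilon)$ kernel evaluations per point [MM17].

An *oblivious* method chooses $\mathbf g$ in advance, which suits streaming and distributed computation. Random Fourier features (RFF) [RR07] are oblivious and apply to every shift invariant kernel. They achieve (1) with $O(\epsilon^{-2}(n/\lambda)\log(2+s_\lambda))$ features [AKM+17]. The quantity $n/\lambda$ can be exponentially larger than $s_\lambda$. Whether oblivious methods must lag behind adaptive ones is the main question behind [AKK+20] and [EMM20].

### 1.1 Known bounds for oblivious embeddings

The gap has been narrowed one kernel at a time. Ahle et al. [AKK+20] treat the polynomial kernel, and the Gaussian kernel on data of bounded radius. Han, Zandieh and Avron [HZA22] give Gegenbauer features for bounded data. Erdélyi, Musco and Musco [EMM20] treat the Gaussian and Cauchy kernels on the line with no radius assumption. They sample frequencies according to the *Fourier sparse leverage scores*
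$$\tau_{s,p}(\omega)=\sup_{f\in\mathcal T_s}\frac{p(\omega)|f(\omega)|^2}{\|f\|_p^2},\qquad \mathcal T_s=\Big\{f(\omega)=\sum_{j=1}^s\alpha_je^{i\langle\omega,y_j\rangle}\Big\},$$
and they expect an exponential dependence on $d$ if this approach is extended to higher dimensions.

The lower bounds we know of are of two kinds. Some concern a particular algorithm, such as classical RFF [AKM+17] or TensorSketch [AKK+20]. Others apply to adaptive algorithms as well [MW17]. To our knowledge, none gives a superpolynomial separation between all oblivious methods and the Nyström method.

### 1.2 Our results

**Kernel Approximation (Section 3).** We prove lower bounds for arbitrary oblivious methods, with unlimited computation and output dimension. Suppose a method stores $S$ bits about the kernel and makes $Q$ queries per point. We show that $(S+1)(Q+1)=\tilde\Omega(n/\lambda)$, already for kernels very close to the Gaussian kernel. In dimension $d\le\ln(n/\lambda)$ the bound is $e^{\Omega(d)}$.

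We also prove a converse to the reduction of [EMM20]. If any oblivious method is efficient for all densities comparable to $p$, then importance sampled RFF is efficient for them too.

**Explicit Kernels (Section 4).** A second construction shows that exact arithmetic does not help, and that even crude preconditioners are hard to obtain obliviously. It also gives a separation with no oracles, under a cryptographic assumption.

Our hard kernels are constructed for the purpose. The results do not exclude fast sketches for a particular kernel such as the Gaussian, but show that such sketches must use more than the approximate shape of the spectral density. They also do not restrict the evaluation time of a method that stores about $n/\lambda$ bits.

### 1.3 Notation

We write $\mu=\lambda/n$ and $L=\ln(n/\lambda)$. The letter $C$ denotes a sufficiently large absolute constant. We let $\|f\|_p^2=\int|f|^2p$ and $\hat\psi(x)=\int e^{i\langle\omega,x\rangle}\psi(\omega)\,d\omega$. The standard Gaussian density on $\mathbb R^d$ is $\gamma_d$. The coefficient vector $\alpha\ne0$ is regarded as part of $f\in\mathcal T_s$. Data sets may contain repeated points. We often use the identity
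$$\mathbf w^*\mathbf K\mathbf w=\Big\|\sum_jw_je^{i\langle\cdot,x_j\rangle}\Big\|_p^2 .$$

## 2 Truncated Fourier Sparse Leverage Scores

For $f\in\mathcal T_s$ define
$$\rho_f(\omega)=\frac{p(\omega)|f(\omega)|^2}{\|f\|_p^2+\mu\|\alpha\|_1^2}.$$
Then $\int\rho_f\le1$ and $\rho_f\le\min(\tau_{s,p},\,p/\mu)$. An approximation algorithm can afford to miss a small part of each $\rho_f$, which suggests the following quantity.

**Definition 1 (Truncated Total Leverage).** $\Lambda_p(s,\theta)$ is the infimum of $\int\bar\tau$ over all $\bar\tau\ge0$ such that $\int(\rho_f-\bar\tau)_+\le\theta$ for every $f\in\mathcal T_s$.

Thus $\Lambda_p(s,\theta)\le\min(\int\tau_{s,p},\,n/\lambda)$. Our lower bounds use a dual notion.

**Definition 2 (Pockets).** Even functions $\phi_1,\dots,\phi_N:\mathbb R^d\to[0,1]$ are *$(s,\theta)$-pockets* for $p$ if no two are nonzero at the same point, and for each $c$ there is $f_c\in\mathcal T_s$ with $\int\phi_c\rho_{f_c}\ge\theta$.

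The next two lemmas are proven in Section 5.

**Lemma 1 (Leverage Yields Pockets).** For every $p$, $s$ and $\theta>0$, there is a family of at least $\Lambda_p(s,\theta)/4$ pockets with parameters $(s,\theta/4)$.

**Lemma 2 (Gaussian Density Pockets).** There is an absolute constant $\theta_0>0$ such that, for $L\ge C$, the density $\gamma_{d_0}$ has $N$ pockets with parameters $(s,\theta_0)$ in each of these cases:

* (a) $N=\Omega(n/\lambda)$ and $s=O(L^2)$, for some $d_0=O(L^3)$.
* (b) $N=e^{\Omega(d_0)}$ and $s=O(d_0^2)$, for any $C\le d_0\le L$.

The pockets have disjoint closed supports. Their gradients have norm $O(\sqrt L)$ and are $O(L)$-Lipschitz.

By contrast, $\Lambda_{\gamma_1}(s,\theta)=O(s^{3/2})$ on the line, by Theorem 1 of [EMM20].

## 3 Kernel Approximation

Nyström and RFF both treat the kernel as a black box. The first evaluates $k$, and the second samples from or evaluates $p$. We grant an oblivious method both kinds of access, together with arbitrary preprocessing.

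**Definition 3 (Oblivious Method).** Fix $n,\lambda,\epsilon$, a precision $b$, a class of kernels, and a collection of admissible data sets. An oblivious method consists of:

* a random string $r$;
* an arbitrary function that maps $(k,r)$ to a string $M$ of $S$ bits;
* a procedure that computes $\mathbf g(x)$ from $x$, $r$, $M$ and at most $Q$ adaptively chosen queries.

A query returns either $p(\omega)$ exactly, or $k(y)$ with additive error at most $2^{-b}$. The method is *correct* if (1) holds with probability at least $2/3$ for every kernel in the class, every oracle of this precision, and every admissible data set. Its *cost* is $(S+1)(Q+1)$.

A method that makes $Q_0$ queries during set-up and $Q_1$ per point fits the definition with $S=0$ and $Q=Q_0+Q_1$. In all our classes $p$ is at most twice a known density, so rejection sampling draws from $p$ with $O(1)$ expected queries.

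The Nyström bound holds with the same oracle once $2^{-b}\le\epsilon\lambda/(4n^2)$. To see this, apply [MM17] with ridge $\epsilon\lambda/2$ to the symmetrized matrix of answers plus $n2^{-b}\mathbf I$.

### 3.1 Formal results

**Theorem 3 (Lower Bound Near the Gaussian Kernel).** Let $L\ge C$, $n\ge CL^2$, $b\ge L$ and $2^{-b}\le\beta\le1/2$. For some $d=O(L^3)$ there is a finite class of kernels on $\mathbb R^d$, all satisfying
$$(1-\beta)\gamma_d\le p\le(1+\beta)\gamma_d,$$
with the following property. Every method that is correct with $\epsilon\le\beta/C$ on all data sets with $s_\lambda\le CL^2$ and radius at most $b^C$ has cost at least
$$\frac{n}{C\lambda L^2}.$$
If $\beta\le1/(Cb)$, then every $-\ln p$ is $\frac12$-strongly convex with $\frac32$-Lipschitz gradient.

In each dimension $C\le d\le L$, the same statements hold with $s_\lambda\le Cd^2$ and cost at least $e^{d/C}$.

Taking $\beta=1/2$ gives a lower bound at constant accuracy and arbitrary precision. Taking $b$ polylogarithmic and $\beta=1/(Cb)$ gives one for strongly log-concave densities. In both cases Nyström makes polylogarithmically many queries per point, and classical RFF matches the lower bound up to polylogarithmic factors.

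For an arbitrary even density $p$, let $\mathcal K(p)$ be the class of kernels with spectral density between $p/2$ and $3p/2$.

**Theorem 4 (Leverage Characterizes Oblivious Cost).** Let $p$ be an even density on $\mathbb R^d$, $s\ge1$ an integer, and $0<\epsilon<1$.

* (a) Importance sampled RFF, with a single sampling density and
$$O\Big(\frac{s^2}{\epsilon^2}\Big(1+\Lambda_p\big(4s,\tfrac{\epsilon}{2304s}\big)\Big)\Big)$$
features, is correct for $\mathcal K(p)$ on all data sets with $s_\lambda\le s$.
* (b) Let $n\ge4s$. At any finite precision, every method that is correct for $\mathcal K(p)$ on all data sets with $s_\lambda\le2s$ has cost at least $\Lambda_p(s,320\epsilon)/(Cs)$.

Applying (b) at sparsity $4s$ and then (a) gives the following.

**Corollary 5 (RFF Simulates Every Oblivious Method).** Let $n\ge16s$. Suppose that $\mathcal K(p)$ has a method of cost $A$ for statistical dimension $8s$ and accuracy $\epsilon/(Cs)$. Then importance sampled RFF with $O(s^3A/\epsilon^2)$ features is correct for statistical dimension $s$ and accuracy $\epsilon$.

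The gap also appears on the line, if the data radius is unrestricted as in [EMM20].

**Corollary 6 (One Dimension).** For $n\ge\max(8,\lambda)$ there is a density $p$ on $\mathbb R$ such that every method for $\mathcal K(p)$ that is correct with $\epsilon\le1/C$ on all data sets with $s_\lambda\le4$ has cost $\Omega(n/\lambda)$.

### 3.2 Our approach

We hide a sign $\sigma_c$ in each pocket by modulating the density there with $\sigma_c\cos\langle a_c,\omega\rangle$. The vectors $a_c$ are far apart. A density query sees only the sign of the pocket in which it lands. A kernel query at $y$ sees only the sign for which $y$ is near $\pm a_c$.

Since $f_c$ is Fourier sparse, a data set with few distinct points has a quadratic form that reveals $\sigma_c$. An adaptive method sees the differences between the points and can find this sign. After a random translation, however, each point on its own says almost nothing about $c$. An oblivious method therefore does not know which sign to read.

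These steps have counterparts in coding theory. Queries that individually hide their target are the defining feature of smooth codes [KT00]. Isolating one frequency with a few shifts is how matching vector codes are decoded [Efr12]. Our treatment of preprocessing is a version of Yao's box problem [Yao90].

## 4 Explicit Kernels

Let $F:\mathbb F_2^\kappa\to\{0,1\}^\ell$ be injective. Set $D=\ell+1$ and $\vartheta=\pi/(D+1)$. For $c\in\{0,1\}^\ell$, let $v_c=(1,(-1)^{c_1},\dots,(-1)^{c_\ell})$. Given signs $\sigma_z$ for $z\ne0$, define a shift invariant kernel on the group $\mathbb Z_{2D+2}^D\times\mathbb F_2^\kappa$ by
$$k_{F,\sigma}(u,z)=\begin{cases}\prod_{j=1}^D\cos(\vartheta u_j)&z=0,\\ 2^{-\ell}\sigma_z\cos(\vartheta\langle v_{F(z)},u\rangle)&z\ne0.\end{cases}$$

This kernel is positive semidefinite, because it equals $\mathbb E[e^{i\vartheta\langle\omega,u\rangle}(-1)^{\langle\xi,z\rangle}]$ under the following spectral measure:

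* Choose $c$ uniformly, and let $\omega=\pm v_c$ with a uniform sign.
* If $c=F(a)$ with $a\neq0$, choose $\xi\in\mathbb F_2^\kappa$ uniformly subject to $(-1)^{\langle\xi,a\rangle}=\sigma_a$. Otherwise choose $\xi$ uniformly.

Here a density query returns the probability of $(\omega,\xi)$. Say that $\mathbf G$ has *distortion* $\Gamma$ if, for some $A>0$,
$$A(\mathbf K+\lambda\mathbf I)\preceq\mathbf G^*\mathbf G+\lambda\mathbf I\preceq A\Gamma(\mathbf K+\lambda\mathbf I).$$

**Theorem 7 (Exact Oracles and Large Distortion).** Let $\Gamma\ge1$, $n/(\lambda\Gamma)\ge C$ and $n\ge CL$. For a suitable $\kappa=\ell=O(L)$, consider the class of all $k_{\mathrm{id},\sigma}$, with exact oracles. Every oblivious method that achieves distortion $\Gamma$ with probability $2/3$ on all data sets with $s_\lambda\le CL$ has cost $\Omega\big(n/(\lambda\Gamma L)\big)$.

This trade-off is nearly tight. RFF with ridge $\Gamma\lambda$, scaled by $\Gamma^{-1/2}$, has distortion $O(\Gamma)$ and uses $\tilde O(n/(\lambda\Gamma))$ features.

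Now set every sign to $1$ and call the kernel $k_F$. Evaluating $k_F$ takes one evaluation of $F$. If $F$ is a permutation, so does sampling from the spectral measure: choose $a$ first and set $c=F(a)$.

**Theorem 8 (Embedding Inverts $F$).** Let $n=2D+2$ and $\lambda=2^{-D}/100$. Suppose a randomized Boolean circuit of size $T$ computes an oblivious embedding for $k_F$. Suppose also that on every set of $n$ points it satisfies (1) with $\epsilon=1/4$ and failure probability at most $1/(400\kappa)$. Then a quantum circuit of size $\operatorname{poly}(T,\ell)$ recovers $a$ from $F(a)$, for every $a$, with probability at least $2/3$.

Here $n$, $s_\lambda$, $\log(n/\lambda)$ and the input length are all polynomial in $\ell$. So if $F$ is efficiently computable and cannot be inverted by polynomial size quantum circuits, then $k_F$ has no oblivious embedding of size polynomial in these parameters. Worst case hardness of inversion suffices. The proof adapts an idea of Fortnow and Grochow [FG11], who apply Simon's algorithm [Sim97] to complete invariants of equivalence relations.

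Theorems 7 and 8 are proven in Appendix B.

## 5 Oblivious Lower Bounds – Proofs

### 5.1 Foundational bounds

Call an output *acceptable* if it meets the required guarantee, either (1) or a distortion bound.

**Lemma 9 (Hidden Sign).** Let $k_\sigma$, $\sigma\in\{\pm1\}^N$, be kernels with oracles such that:

1. Each query has an associated index, independent of $\sigma$. Its answer depends on $\sigma$ only through the sign at that index.
2. For each $c$ there is a random admissible data set $X_c$, independent of $\sigma$, made of copies of $m$ points. The law of each point is within total variation distance $1/(50m)$ of a law $\nu$ that does not depend on $c$.
3. A rule independent of $\sigma$ recovers $\sigma_c$ from $c$, $X_c$ and any acceptable embedding of $X_c$.

Then every correct method has cost at least $N/(2000m)$.

*Proof.* We may assume $Q\le N/(50m)$. Draw $\sigma$ uniformly, and draw $r$ and all the $X_c$ independently.

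Let $c$ be uniform. If $x\sim\nu$ is independent of everything else, computing $\mathbf g(x)$ reads index $c$ with probability at most $Q/N$. By condition 2, embedding $X_c$ therefore reads index $c$ with probability at most $mQ/N+1/50\le2/50$.

Form $J\subseteq[N]$ by including each index independently with probability $\delta=1/(50m(Q+1))$. Let $Z$ consist of $r$, all the $X_c$, the set $J$, and the signs outside $J$. For $c\in J$, guess $\sigma_c$ from $(M,Z)$ by embedding $X_c$ and applying the rule in condition 3. If a sign in $J$ is requested, guess $+1$.

The true execution on $X_c$ reads at most $mQ$ indices and is independent of $J$. Given $c\in J$, it thus reads an index of $J\setminus\{c\}$ with probability at most $1/50$. Let $e_c$ be the error probability of the guess given $c\in J$. The average of the $e_c$ is at most $1/3+3/50<0.4$.

Let $H_2$ be the binary entropy function. Subadditivity of entropy, Fano's inequality and concavity give
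$$S\ge H(\sigma\mid Z)-H(\sigma\mid M,Z)\ge\delta N-\delta\sum_cH_2(e_c)\ge\delta N\big(1-H_2(0.4)\big)\ge\frac{\delta N}{40}.$$
Hence $S(Q+1)\ge N/(2000m)$. ∎

**Lemma 10 (Pockets Hide Signs).** Let $\phi_1,\dots,\phi_N$ be $(s,\theta)$-pockets for $p$, with functions $f_c$. Let $n\ge4s$, $0<\beta\le1/2$ and $\eta=\min(2^{-b},\beta\theta/40)$. Suppose an orthogonal projection $\Pi$ and a radius $R$ satisfy
$$|\hat\psi(x)|\le\eta\int\psi\qquad\text{whenever }\|\Pi x\|_2\ge R,\tag{2}$$
for every $\psi$ of the form $\phi_cp$, $|f_c|^2p$ or $|f_c|^2\phi_{c'}p$.

Choose $a_1,\dots,a_N$ in the range of $\Pi$ so that the points $0,\pm a_1,\dots,\pm a_N$ are pairwise at distance at least $2R$. Define
$$p_\sigma=p\,(1+h_\sigma),\qquad h_\sigma(\omega)=\frac\beta2\sum_c\sigma_c\phi_c(\omega)\big(\cos\langle a_c,\omega\rangle-m_c\big),\qquad m_c=\frac{\widehat{\phi_cp}(a_c)}{\int\phi_cp}.$$
Then each $p_\sigma$ is an even probability density and $|h_\sigma|\le\beta$. Every method that is correct for these kernels, with $\epsilon\le\beta\theta/40$, on data sets with $s_\lambda\le2s$ has cost at least $N/(4000s)$.

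If $Y$ bounds the norms of all the $a_c$ and of all frequencies of the $f_c$, then data sets of radius $O(sdY)$ suffice.

*Proof.* The choice of $m_c$ gives $\int h_\sigma p=0$, and (2) gives $|m_c|\le\eta$. This proves the claims about $p_\sigma$. We verify the conditions of Lemma 9 with $m=2s$.

*Queries.* The value $p_\sigma(\omega)$ involves at most one sign. With $\psi_c=\phi_cp$, the kernel is
$$k_\sigma(x)=\hat p(x)+\frac\beta2\sum_c\sigma_c\Big[\tfrac12\hat\psi_c(x+a_c)+\tfrac12\hat\psi_c(x-a_c)-m_c\hat\psi_c(x)\Big].$$
At most one index $c$ has $a_c$ or $-a_c$ at distance less than $R$ from $\Pi x$. For every other index, the bracket has modulus at most $2\eta\int\psi_c$. Since $\sum_c\int\psi_c\le1$, dropping all those terms changes the value by at most $\eta\le2^{-b}$. The oracle returns what remains.

*Data sets.* Write $f_c=\sum_{j\le s}\alpha_je^{i\langle\cdot,y_j\rangle}$, normalized so that $\|f_c\|_p^2+\mu\|\alpha\|_1^2=1$. Let
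$$\tilde f_c=f_c\cdot(1+e^{i\langle\cdot,a_c\rangle}).$$
It has $2s$ frequencies $\tilde y_j$, with coefficients $\tilde\alpha_j$ satisfying $\|\tilde\alpha\|_1=2\|\alpha\|_1$.

Let $\nu$ be uniform on $[-W,W]^d$, where $W=100s\sqrt d\,Y$, and draw $x_0\sim\nu$. The law of $x_0+\tilde y_j$ is within $\|\tilde y_j\|_1/(2W)\le1/(100s)$ of $\nu$. Let $X_c$ contain $n_j\ge1$ copies of this point, where
$$n_j\ge\frac{n|\tilde\alpha_j|}{2\|\tilde\alpha\|_1},\qquad\sum_jn_j=n.$$
This is possible because $n/2+2s\le n$. The kernel matrix has rank at most $2s$, so $s_\lambda\le2s$.

*Recovering the sign.* Let $\mathbf w$ have entry $\tilde\alpha_j/n_j$ at each copy of the $j$th point. Then $\lambda\|\mathbf w\|_2^2\le8\mu\|\alpha\|_1^2$. Writing $A=\langle a_c,\omega\rangle$, we have
$$\mathbf w^*\mathbf K\mathbf w=\int|f_c|^2(2+2\cos A)\,p_\sigma .$$
The contribution of $p$ is within $2\eta$ of $2\|f_c\|_p^2$. For pocket $c'$, write $A'=\langle a_{c'},\omega\rangle$ and expand
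$$(2+2\cos A)(\cos A'-m_{c'})=\cos(A-A')+\cos(A+A')+2\cos A'-2m_{c'}(1+\cos A).$$
Integrate against $\psi=|f_c|^2\phi_{c'}p$. By (2), the result is $\mathbb 1[c'=c]\int\psi$, up to an error of $8\eta\int\psi$. Summing over $c'$ gives
$$\Big|\mathbf w^*\mathbf K\mathbf w-2\|f_c\|_p^2-\frac\beta2\sigma_c\int\phi_c\rho_{f_c}\Big|\le4\eta .$$
In particular $\mathbf w^*(\mathbf K+\lambda\mathbf I)\mathbf w\le9$. So (1) places $\|\mathbf G\mathbf w\|_2^2$ within $9\epsilon$ of $\mathbf w^*\mathbf K\mathbf w$. Since $9\epsilon+4\eta<\beta\theta/2$, the sign of $\|\mathbf G\mathbf w\|_2^2-2\|f_c\|_p^2$ is $\sigma_c$. ∎

### 5.2 Bounds for the Gaussian density

The pockets are Gaussian tails in nearly orthogonal directions, arranged like the facets of Nazarov's random polytope [Naz03].

*Proof of Lemma 2.* Let $Z$ be a standard normal variable. We choose a large $t$ and unit vectors $v_1,\dots,v_N\in\mathbb R^{d_0}$ with $|\langle v_c,v_{c'}\rangle|\le\zeta$ for $c\ne c'$, so that
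$$\Delta:=\frac{\gamma_1(t)}t\ge\mu,\qquad N\Pr\big[|Z|>t-4/t-\zeta(t+1)\big]\le\frac12.\tag{3}$$
By Hoeffding's inequality, normalized random sign vectors provide such $v_c$ when $d_0\ge5\zeta^{-2}\ln N$.

* For (a), choose $t$ with $\Delta=\mu$, and let $\zeta=t^{-2}$. The probability in (3) is at most $\Pr[|Z|>t-6/t]\le4e^6\Delta$. Take $N=\lfloor1/(8e^6\mu)\rfloor$ and $d_0=\lceil5t^4\ln N\rceil$.
* For (b), let $t^2=d_0/10$ and $\zeta=1/4$. The probability is at most $2e^{-t^2/8}$. Take $N=\lfloor e^{t^2/8}/4\rfloor$. Here $\Delta\ge e^{-d_0}\ge\mu$.

In both cases $t^2\le2L$.

*The pockets.* Define the closed convex sets
$$B_c=\big\{\omega:\ \langle v_c,\omega\rangle\ge t-1/t,\ \ |\langle v_{c'},\omega\rangle|\le t-4/t\text{ for all }c'\ne c\big\}.$$
The $2N$ sets $\pm B_c$ are pairwise at distance at least $3/t$. With $\chi(y)=(1-y)_+^2$, let
$$\phi_c(\omega)=\chi\big(t^2\operatorname{dist}(\omega,B_c)^2\big)+\chi\big(t^2\operatorname{dist}(\omega,-B_c)^2\big).$$
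These functions are even and have disjoint closed supports. The squared distance to a convex set has a $2$-Lipschitz gradient, whose norm is twice the distance. Hence $\nabla\phi_c$ has norm at most $4t$ and is $12t^2$-Lipschitz.

*The sparse functions.* Let $J=\lceil t^4\rceil$ and
$$f_c(\omega)=\sin^J\Big(\frac{\pi\langle v_c,\omega\rangle}{2t}\Big).$$
This function has sparsity $s=J+1$ and $\|\alpha\|_1=1$. Substitute $x=\langle v_c,\omega\rangle=t+y/t$. Then
$$|f_c|^2=\cos^{2J}\Big(\frac{\pi y}{2t^2}\Big),\qquad\gamma_1(x)\,dx=\Delta\,e^{-y-y^2/(2t^2)}\,dy .$$
For $0\le x\le2t$ we have $|f_c|^2\le e^{-2y^2}$, because $\cos z\le e^{-z^2/2}$ on $[-\pi/2,\pi/2]$. By symmetry,
$$\|f_c\|_{\gamma_{d_0}}^2\le2\Delta\int e^{-2y^2-y}\,dy+\Pr[|Z|>2t]=O(\Delta).$$

For $|y|\le1$, both $|f_c|^2$ and $e^{-y-y^2/(2t^2)}$ are bounded below by absolute constants. Conditioned on such an $x$, each other $\langle v_{c'},\omega\rangle$ is Gaussian, with variance at most $1$ and mean at most $\zeta(t+1)$ in absolute value. By (3), $\omega\in B_c$ with conditional probability at least $1/2$.

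Thus $\int\phi_c|f_c|^2\gamma_{d_0}=\Omega(\Delta)$. Since $\mu\le\Delta$, we conclude that $\int\phi_c\rho_{f_c}=\Omega(1)$. ∎

*Proof of Theorem 3.* For the main claim, use Lemma 2(a) with $d=2d_0$. For $C\le d\le L$, use Lemma 2(b) with $d_0=\lfloor d/2\rfloor$. Regard $\phi_c$ and $f_c$ as functions of the first $d_0$ coordinates of $\mathbb R^d$. They remain pockets for $\gamma_d$.

Let $\Pi$ project onto the next $d_0$ coordinates. Every $\psi$ in (2) has a standard Gaussian factor in these coordinates, so
$$|\hat\psi(x)|\le e^{-\|\Pi x\|_2^2/2}\int\psi .$$
Hence (2) holds with $R^2=2\ln(1/\eta)=O(b)$. Let $a_c$ be $2Rv_c$, placed in the range of $\Pi$. Since $\zeta\le1/4$, these vectors have the required separation.

Lemma 10 gives cost at least $N/(4000s)$, which is the stated bound in each case. We may take $Y=O(t^3+R)$, so the data radius is $b^{O(1)}$.

Finally, $|h_\sigma|\le1/2$. Its gradient has norm $O(\beta\sqrt b)$ and is $O(\beta b)$-Lipschitz, by Lemma 2 and $\|a_c\|_2^2=O(b)$. So $\nabla\ln(1+h_\sigma)$ is $O(\beta b)$-Lipschitz, and this constant is at most $1/2$ when $\beta\le1/(Cb)$. The convexity claim follows from
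$$-\ln p_\sigma=\tfrac12\|\omega\|_2^2-\ln(1+h_\sigma)+\text{const}.\qquad∎$$

### 5.3 Bounds for general densities

*Proof of Lemma 1.* Let $\bar\rho_f(\omega)=(\rho_f(\omega)+\rho_f(-\omega))/2$. Start with $E=0$. While some $f\in\mathcal T_s$ has $\int(\bar\rho_f-E)_+>\theta/2$, replace $E$ by $\max(E,\bar\rho_f)$.

Since $E\le p/\mu$, the process stops, say after choosing $f_1,\dots,f_M$. By construction $\int E\ge M\theta/2$. Since $\rho_f\le2\bar\rho_f$, the function $2E$ is feasible in Definition 1. So $\int E\ge\Lambda_p(s,\theta)/2$ as well.

Let $\phi_c$ indicate the set on which $c$ is the first index with $\bar\rho_{f_c}=E$. These sets are symmetric and disjoint, and
$$\sum_c\int\phi_c\rho_{f_c}=\int E .$$
Terms smaller than $\theta/4$ contribute at most $M\theta/4\le\frac12\int E$. Every term is at most $1$. Hence at least $\frac12\int E\ge\Lambda_p(s,\theta)/4$ terms are at least $\theta/4$. ∎

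*Proof of Theorem 4(b).* Lemma 1 gives at least $\Lambda_p(s,320\epsilon)/4$ pockets with parameters $(s,80\epsilon)$. Take $\Pi=\mathbf I$ and $\beta=1/2$. Condition (2) concerns finitely many integrable functions, so it holds for some $R$ by the Riemann–Lebesgue lemma. Apply Lemma 10 with $a_c=(2Rc,0,\dots,0)$. ∎

*Proof of Corollary 6.* Let $N=\lfloor n/\lambda\rfloor$. Let $p$ be uniform on the union of the bands $2^c\le|\omega|\le2^c+1/(2N)$, for $c=1,\dots,N$. Take $f_c(\omega)=\sin(\pi\omega/2^{c+1})$.

On band $c$ we have $|f_c|^2\ge1/2$. On band $c'$ we have $|f_c|\le\pi2^{c'-c}$ if $c'<c$, and $|f_c|\le1/N$ if $c'>c$. Therefore $\|f_c\|_p^2+\mu\le7/N$, and the indicators of the bands are $(2,1/14)$-pockets. Apply Lemma 10 as in the previous proof. ∎

## References

[AKK+20] T. Ahle, M. Kapralov, J. Knudsen, R. Pagh, A. Velingker, D. Woodruff, A. Zandieh. Oblivious sketching of high-degree polynomial kernels. SODA, 2020.

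[AKM+17] H. Avron, M. Kapralov, C. Musco, C. Musco, A. Velingker, A. Zandieh. Random Fourier features for kernel ridge regression: approximation bounds and statistical guarantees. ICML, 2017.

[Efr12] K. Efremenko. 3-query locally decodable codes of subexponential length. SIAM J. Comput., 2012.

[EMM20] T. Erdélyi, C. Musco, C. Musco. Fourier sparse leverage scores and approximate kernel learning. NeurIPS, 2020.

[FG11] L. Fortnow, J. Grochow. Complexity classes of equivalence problems revisited. Information and Computation, 2011.

[GS12] V. Guruswami, A. Sinop. Optimal column-based low-rank matrix reconstruction. SODA, 2012.

[HZA22] I. Han, A. Zandieh, H. Avron. Random Gegenbauer features for scalable kernel methods. ICML, 2022.

[KT00] J. Katz, L. Trevisan. On the efficiency of local decoding procedures for error-correcting codes. STOC, 2000.

[MM17] C. Musco, C. Musco. Recursive sampling for the Nyström method. NeurIPS, 2017.

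[MW17] C. Musco, D. Woodruff. Is input sparsity time possible for kernel low-rank approximation? NeurIPS, 2017.

[Naz03] F. Nazarov. On the maximal perimeter of a convex set in $\mathbb R^n$ with respect to a Gaussian measure. Geometric Aspects of Functional Analysis, 2003.

[RR07] A. Rahimi, B. Recht. Random features for large-scale kernel machines. NeurIPS, 2007.

[Sim97] D. Simon. On the power of quantum computation. SIAM J. Comput., 1997.

[Yao90] A. Yao. Coherent functions and program checkers. STOC, 1990.

## A Kernel Approximation – Omitted Proofs

We prove Theorem 4(a). Fix a kernel in $\mathcal K(p)$ with density $p'$, and a data set with $s_\lambda\le s$. Write $f_{\mathbf w}=\sum_jw_je^{i\langle\cdot,x_j\rangle}$. Let $\mathbf e(\omega)=(e^{-i\langle\omega,x_j\rangle})_j$. The ridge leverage function is
$$\tau(\omega)=\sup_{\mathbf w\neq0}\frac{p'(\omega)|f_{\mathbf w}(\omega)|^2}{\mathbf w^*(\mathbf K+\lambda\mathbf I)\mathbf w}=p'(\omega)\,\mathbf e(\omega)^*(\mathbf K+\lambda\mathbf I)^{-1}\mathbf e(\omega),$$
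and it integrates to $s_\lambda$.

The next claim follows the proof of Theorem 5 of [EMM20], with added control of the coefficients. It uses Theorem 1.1 of [GS12]: for $j\le m$, any matrix has $m$ columns whose span leaves a squared Frobenius residual at most $\frac{m+1}{m-j+1}$ times that of the best rank $j$ approximation.

**Claim 11.** $\tau\le\sum_fc_f\rho_f$ for finitely many $f\in\mathcal T_{4s}$ and weights $c_f\ge0$ with $\sum_fc_f\le96s$.

*Proof.* Let $t=\min(n,4s)$. Give $\mathbb C^n$ the norm $\|\mathbf w\|_\circ^2=\mathbf w^*(\mathbf K+t\mu\mathbf I)\mathbf w$, and note that $t\mu\le\lambda$. If $\mathbf w\neq0$ has at most $t$ nonzero entries, then $\|\mathbf w\|_\circ^2\ge\frac12(\|f_{\mathbf w}\|_p^2+\mu\|\mathbf w\|_1^2)$. Therefore
$$p'|f_{\mathbf w}|^2\le3\|\mathbf w\|_\circ^2\,\rho_{f_{\mathbf w}}.\tag{4}$$

For $I\subseteq[n]$, let $\mathbf P$ be the projection onto $\mathbb C^I$ that is orthogonal for this norm. Let $\mathbf z_j$ be the $j$th column of $\mathbf I-\mathbf P$. If $n\le4s$, take $I=[n]$, so that every $\mathbf z_j$ vanishes.

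Otherwise, note that at most $2s$ eigenvalues of $\mathbf K$ are at least $\lambda$, and the rest sum to at most $2s\lambda$. Apply [GS12] to $(\mathbf K+t\mu\mathbf I)^{1/2}$ with rank $2s$ and $4s-1$ columns. This gives a set $I$ of size $4s-1$ with
$$\sum_j\|\mathbf z_j\|_\circ^2\le2(2s\lambda+nt\mu)=12s\lambda .$$

Let $\mathbf b_1,\dots,\mathbf b_{|I|}$ be a basis of $\mathbb C^I$ that is orthonormal for $\|\cdot\|_\circ$. Write $f_{\mathbf w}=f_{\mathbf{Pw}}+\sum_jw_jf_{\mathbf z_j}$ and apply Cauchy–Schwarz to each part. This gives
$$\tau\le2\sum_lp'|f_{\mathbf b_l}|^2+\frac2\lambda\sum_jp'|f_{\mathbf z_j}|^2 .$$
Each $\mathbf b_l$ and $\mathbf z_j$ has at most $t$ nonzero entries. By (4), the total weight is at most $3(8s+24s)=96s$. ∎

*Proof of Theorem 4(a).* Let $\theta=\epsilon/(2304s)$. Choose $\bar\tau\ge p$ that is feasible for $\Lambda_p(4s,\theta)$, with mass $T\le\Lambda_p(4s,\theta)+2$. Draw $\omega_1,\dots,\omega_m$ independently from $q=\bar\tau/T$, and set
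$$\mathbf g(x)=\Big(\sqrt{\tfrac{p'(\omega_l)}{m\,q(\omega_l)}}\;e^{i\langle\omega_l,x\rangle}\Big)_{l=1}^m .$$
This uses $m$ density queries.

By Claim 11, $\int(\tau-96s\bar\tau)_+\le96s\theta$. Hence the set $B=\{\tau>192s\bar\tau\}$ satisfies $\int_B\tau\le192s\theta$.

Let $\mathbf W=(\mathbf K+\lambda\mathbf I)^{-1/2}$. The matrix $\mathbf W\mathbf G^*\mathbf G\mathbf W$ is an average of $m$ independent positive semidefinite matrices of rank at most one. Each has mean $\mathbf{WKW}$, and the $l$th has trace $\tau(\omega_l)/q(\omega_l)$.

Split each term according to whether $\omega_l\in B$. Bound the centered part outside $B$ by its second moment in Frobenius norm, and the centered part inside $B$ by twice its expected trace. This yields
$$\mathbb E\|\mathbf W(\mathbf G^*\mathbf G-\mathbf K)\mathbf W\|_2\le\Big(\frac1m\int_{B^c}\frac{\tau^2}q\Big)^{1/2}+2\int_B\tau\le\Big(\frac{192s^2T}m\Big)^{1/2}+\frac\epsilon6 .$$
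For $m\ge Cs^2T/\epsilon^2$ the right side is at most $\epsilon/3$. Markov's inequality gives (1) with probability at least $2/3$. ∎

## B Explicit Kernels – Omitted Proofs

Fix $a\ne0$ and $c=F(a)$. For $z\in\mathbb F_2^\kappa$, let $\mathbf w_z$ place the coefficient $\alpha_j=e^{-i\vartheta jD}/(D+1)$ at the point $(jv_c,z)$, for $j=0,\dots,D$.

If $\omega\in\{\pm1\}^D$ differs from $v_c$ in $h$ coordinates, then
$$\sum_j\alpha_je^{i\vartheta j\langle\omega,v_c\rangle}=\frac1{D+1}\sum_{j=0}^De^{-2\pi ijh/(D+1)}=\mathbb 1[h=0].$$
The spectral measure gives $\omega=v_c$ probability $2^{-D}$. Hence
$$\mathbf w_z^*\mathbf K\mathbf w_{z'}=2^{-D}\cdot\begin{cases}1&z'=z,\\ \sigma_a&z'=z+a,\\ 0&\text{otherwise.}\end{cases}\tag{5}$$

*Proof of Theorem 7.* Let $D$ be the largest integer with $2^D\le n/(2\lambda\Gamma)$, and let $\kappa=\ell=D-1$. There are $N=2^\kappa-1$ signs. Every exact kernel value and every spectral probability involves at most one of them.

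Let $X_a$ be a uniformly random translate of the $m=2D+2$ points that support $\mathbf w_0$ and $\mathbf w_a$. Repeat each point at least $n/(2m)$ times, for a total of $n$. Each point is uniform on the group, and $s_\lambda\le m$.

Spread the coefficients of $\mathbf w_0\pm\mathbf w_a$ evenly over the copies to obtain vectors $\mathbf w^\pm$. They have the same norm, and $\lambda\|\mathbf w^\pm\|_2^2\le8\mu$. By (5),
$$(\mathbf w^\pm)^*\mathbf K\mathbf w^\pm=2^{1-D}(1\pm\sigma_a).$$
Their quadratic forms in $\mathbf K+\lambda\mathbf I$ thus differ by a factor of at least $1+2^{-D}/(2\mu)>\Gamma$. If $\mathbf G$ has distortion $\Gamma$, comparing $\|\mathbf G\mathbf w^+\|_2$ with $\|\mathbf G\mathbf w^-\|_2$ reveals $\sigma_a$. Lemma 9 completes the proof. ∎

*Proof of Theorem 8.* We are given $c=F(a)$, and may assume $c\ne F(0)$. Draw the random string of the embedding and define
$$\mathbf u(z)=2^{D/2}\sum_{j=0}^D\alpha_j\,\mathbf g(jv_c,z).$$
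Computing $\mathbf u(z)$ requires $c$ but not $a$. Let $\bar{\mathbf u}(z)$ be its normalization, or a fixed unit vector if $\mathbf u(z)=0$.

Suppose (1) holds on the $n$ points supporting $\mathbf w_z$ and $\mathbf w_{z+y}$, where $y\ne0$. Since $\lambda\|\mathbf w_z\|_2^2=2^{-D}/(100(D+1))$, equation (5) gives two cases.

* If $y\ne a$, the Gram matrix of $\mathbf u(z)$ and $\mathbf u(z+y)$ is within $1/3$ of the identity in spectral norm. So $|\langle\bar{\mathbf u}(z),\bar{\mathbf u}(z+y)\rangle|\le1/2$.
* If $y=a$, both squared norms are at least $2/3$, and $\|\mathbf u(z)-\mathbf u(z+a)\|_2^2\le1/(200(D+1))$. So $\operatorname{Re}\langle\bar{\mathbf u}(z),\bar{\mathbf u}(z+a)\rangle\ge1-1/(200\kappa)$.

Now prepare the quantum state
$$2^{-\kappa/2}\sum_z|z\rangle|\bar{\mathbf u}(z)\rangle .$$
To do so, compute the at most $T$ coordinates of $\bar{\mathbf u}(z)$ reversibly, load them as amplitudes with controlled rotations, and uncompute them. This takes $\operatorname{poly}(T,\ell)$ gates. Polynomially many bits of precision make the rounding errors negligible.

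Apply a Hadamard transform to the first register and measure it, obtaining $\xi$. For every $y$,
$$\mathbb E(-1)^{\langle\xi,y\rangle}=\mathbb E_{r,z}\operatorname{Re}\langle\bar{\mathbf u}(z),\bar{\mathbf u}(z+y)\rangle .$$
Accounting for the failure probability $1/(400\kappa)$, we obtain
$$\Pr[\langle\xi,a\rangle=1]\le\frac1{200\kappa},\qquad\Pr[\langle\xi,y\rangle=0]\le0.76\quad\text{for }y\notin\{0,a\}.$$

Take $10\kappa$ independent samples, each with a fresh random string. With probability at least $1-1/20-2^\kappa(0.76)^{10\kappa}>0.8$, the only nonzero vector orthogonal to all of them is $a$. Gaussian elimination over $\mathbb F_2$ then finds it. ∎
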